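\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\supp}{supp}

\title{Pass classes of virtual knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Up to pass moves there are only two classical knots, the unknot and the trefoil. We classify virtual knots up to pass moves, which solves a problem of L.~Kauffman. The complete invariant consists of a compact surface, a closed curve which fills it, a mod $2$ cohomology class and one bit. It is computed from the homology types of crossings. It follows that pass equivalence of virtual knots is decidable, that the trivial flat knot underlies infinitely many pass classes, and that no pass invariant of virtual knots changes every time a local trefoil is tied, as the Arf invariant does for classical knots.
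\end{abstract}

\section*{Introduction}

L.~Kauffman~\cite{Kon} proved that two classical knots have the same Arf invariant exactly when they are connected by pass moves, which push a pair of oppositely oriented strands through another such pair. H.~Murakami and Y.~Nakanishi~\cite{MN} treated classical links. In~\cite{Kcob} Kauffman posed the problem of determining the pass classes of virtual knots. M.~Chrisman~\cite{Chr} found a $\Z_2$-valued pass invariant of long virtual knots and showed that concordance does not imply pass equivalence. Band-pass moves on welded string links were studied in~\cite{ABMW}. To our knowledge, the problem for virtual knots has remained open.

The missing invariants come from the theory of parities and indices~\cite{IMN,Cheng}. I.~Nikonov~\cite{N} showed that, for a knot in a fixed surface, every index of a crossing is a function of its homotopy type, the class of a loop obtained by smoothing the crossing. On the sphere this leaves nothing. Our aim is to show that in higher genus the homology class of this loop is exactly what has to be added to the homotopy class of the knot and the Arf invariant in order to solve Kauffman's problem.

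In a fixed closed surface of genus $g$, each homotopy class of knots splits into $2^{2g}$ or $2^{2g+1}$ pass classes (Theorem~\ref{thm:surface}). Stabilization brings a new feature. A handle may be avoided by the homotopy class of a knot and still not be removable, because an odd writhe obstructs it. We record such handles as \emph{charged} boundary components. Every virtual knot then has a \emph{core}: a surface all of whose boundary components are charged, a curve which fills it, and a finite amount of mod $2$ data. The main result (Theorem~\ref{thm:main}) says that two virtual knots are pass equivalent if and only if they have the same core, and describes which cores occur. Links with several components are not considered here.

The paper is organized as follows. Section~\ref{sect:definitions} recalls pass moves and the homology type of a crossing. In Section~\ref{sect:surface} we classify knots in a fixed surface. The proof uses region crossing changes~\cite{Shimizu}, whose connection with the homology of the surface is known~\cite{DR}, see also~\cite{IMN}. Section~\ref{sect:charged} introduces charged knots and shows that their stable classes are the pass classes of virtual knots. In Section~\ref{sect:virtual} we prove the main theorem by a reduction modelled on Kuperberg's theorem~\cite{Kuperberg}, and derive its consequences.

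\section{Definitions}\label{sect:definitions}

Surfaces are compact, connected and oriented. Homeomorphisms and embeddings of surfaces preserve the orientation. Homology and cohomology have coefficients in $\Z_2$. For $x,y\in H_1(S)$ we write $x\cdot y$ for the intersection number, and we define $x^*\in H^1(S)$ by $x^*(y)=x\cdot y$. The class $x^*$ vanishes on each boundary component. If $S$ is closed then $x\mapsto x^*$ is an isomorphism.

A \emph{knot in $S$} is an oriented knot in the interior of $S\times[0,1]$, presented by a diagram in $S$. Two knots are homotopic if and only if their diagrams are connected by isotopies, Reidemeister moves and crossing changes. A \emph{virtual knot} is a knot in a closed surface, considered up to isotopy, homeomorphisms of surfaces, and addition or removal of handles disjoint from the diagram~\cite{CKS}.

\subsection{Pass moves}

\begin{definition}
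A \emph{band} in a diagram is a pair of adjacent, parallel and oppositely oriented arcs. Suppose that inside a disc one band passes over another. The \emph{pass move} switches the four crossings in the disc. Knots in $S$ are \emph{pass equivalent in $S$} if they are connected by isotopies and pass moves. Virtual knots are \emph{pass equivalent} if they are connected by virtual equivalences and pass moves.
\end{definition}

\begin{theorem}[\cite{Kon}]\label{thm:kauffman}
Two classical knots are pass equivalent if and only if their Arf invariants coincide. A crossing change alters the Arf invariant by the mod $2$ linking number of the link obtained by the oriented smoothing of the crossing.
\end{theorem}

We write $K\# J$ for the knot $K$ with a classical knot $J$ tied in a small ball, and $3_1$ for the trefoil. Such a \emph{local knot} can be shrunk and slid along $K$. Pass moves on $J$ can be kept away from one of its points, so $K\# J$ is pass equivalent to $K$ if $\Arf(J)=0$, and to $K\# 3_1$ if $\Arf(J)=1$.

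Let a ball meet a tangle in three trivial parallel arcs $a,b,c$. The \emph{Borromean move} replaces $a$ with its standard band sum with the boundary of a punctured torus, whose two bands encircle $b$ and $c$ respectively. It is a form of the $\Delta$-move of~\cite{MN}, and is the $C_2$-move of~\cite{Habiro}. The new tangle has a diagram in which $b$ and $c$ are unchanged, and the new arc passes under each of them just twice, along the two sides of a band.

\begin{theorem}[\cite{NS}, see also~\cite{MN,Habiro}]\label{thm:delta}
Two string links with the same pairwise linking numbers are connected by isotopies and Borromean moves.
\end{theorem}

\subsection{The homology type of a crossing}

Let $D$ be a diagram of a knot $K$ in $S$, and let $\kappa=[K]\in H_1(S)$. The oriented smoothing at a crossing $v$ gives two loops. As in~\cite{N}, the loop running from the undercrossing to the overcrossing is denoted by $D^+_v$, and the other by $D^-_v$.

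\begin{definition}
The \emph{homology type} of $v$ is $x_v=[D^+_v]\in H_1(S)$. We denote by $\ell(v)\in\Z_2$ the number of crossings at which $D^+_v$ passes over $D^-_v$.
\end{definition}

Note that $[D^-_v]=x_v+\kappa$. For $y\in H_1(S)$ with $y\cdot\kappa=0$ define the \emph{odd writhe}
\[
J_y(K)=\sum_{v\,:\;y\cdot x_v=1}\sgn(v).
\]
It is an isotopy invariant: a loop crossing has type $0$ or $\kappa$, the two crossings of a second Reidemeister move have equal types and opposite signs, and the types and signs of surviving crossings do not change. The number $J_\kappa$ is the odd writhe of~\cite{Kself}. A crossing change at $v$ alters $J_y$ by $2(y\cdot x_v)$ modulo $4$.

\section{Pass classes of knots in a surface}\label{sect:surface}

We write $K\approx K'$ if the knots are connected by isotopies, pass moves, and tying or untying local knots. The same notation is used for tangles in a ball. Local knots can be slid away from all the moves, so
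\begin{equation}\label{eq:approx}
K\approx K'\quad\Longrightarrow\quad K'\text{ is pass equivalent to $K$ or to $K\# 3_1$.}
\end{equation}

\subsection{An auxiliary lemma}

\begin{lemma}\label{lem:local}
Let $T$ be a tangle in a ball which consists of oriented arcs, and let $T'$ be obtained from $T$ by crossing changes. Suppose that for each arc the number of changes between this arc and the other arcs is even. Then $T\approx T'$.
\end{lemma}

\begin{proof}
Step 1. We equalize the linking numbers. Let $E_{ij}=E_{ji}$, $i\ne j$, be a basis of a free abelian group, and put $E_{ii}=0$. The linking numbers of $T'$ and $T$ differ by a vector $d=\sum_{i<j}d_{ij}E_{ij}$. By assumption, $d$ is a cycle modulo $2$ in the complete graph whose vertices are the arcs.

Take any indices $i,j,k,l$. Pull short pieces of the arcs $i,j$ together to form a band, do the same for $k,l$, and lay one band across the other. The pass move changes the linking numbers by
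\[
\pm(E_{ik}-E_{il}-E_{jk}+E_{jl}),
\]
and both signs can be realized. For $(k,l)=(i,j)$ this is $\mp2E_{ij}$. For $k=i$ and distinct $i,j,l$ it is the triangle $ijl$ modulo $2$. Triangles generate the cycles of a complete graph, so we may assume that $d=0$.

Step 2. A homeomorphism of the ball turns $T$ and $T'$ into string links. By Theorem~\ref{thm:delta} it remains to consider one Borromean move.

In the diagram described above, a band of the new arc $a$ passes under $b$. Push a thin finger out of $a$, over the whole diagram, so that it runs alongside $b$ and crosses over this band. The two sides of the finger have opposite directions. Hence, placing the finger on the appropriate side of $b$, we make its nearer side form a band with $b$. Apply the pass move to these two bands. Now $a$ passes over $b$ everywhere, and no undercrossings of $a$ with $c$ have been created. Do the same for $c$. Then $a$ lies above $b$ and $c$, so the result is the trivial tangle with a local knot tied in $a$.
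\end{proof}

\subsection{Changing a set of crossings}

\begin{proposition}\label{prop:region}
Let $D$ be a knot diagram in a closed surface $F$. Let $C$ be a set of its crossings such that $\sum_{v\in C}x_v\in\{0,\kappa\}$, and let $D_C$ be obtained by switching these crossings. Then $D\approx D_C$.
\end{proposition}

\begin{proof}
Step 1. Fix a metric on $F$. Choose a generic path which starts on $D$, is cut by its own double points into short edges, and divides $F$ into small regions. Push a thin finger along this path, in $D$ and in $D_C$ alike. After these second Reidemeister moves, the closure of each face $f$ lies in a small disc $B_f$ which does not contain the whole diagram.

Step 2. The \emph{region change} at $f$ switches a crossing once for each corner of $f$ at that crossing. The tangle $D\cap B_f$ consists of arcs. Fix one of them. Each side of $f$ lying on this arc ends at two corners, and the two sides at a corner lie on the two branches of the crossing. So the corners of $f$ account for an even number of branches lying on the arc. A corner at a self-crossing of the arc accounts for two, and a corner at a crossing with another arc accounts for one. By Lemma~\ref{lem:local}, a region change preserves the class of the diagram under $\approx$.

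Step 3. One of the mod $2$ cycles $\sum_{v\in C}D^+_v$ and $D+\sum_{v\in C}D^+_v$ is null-homologous. Call it $z$. It bounds a union $U$ of faces. At a crossing $w$, the sum of the coefficients in $z$ of two opposite half-edges equals, modulo $2$, the number of corners of $U$ at $w$. This sum is $0$ for the cycle $D$ and for $D^+_v$ with $v\ne w$, and is $1$ for $D^+_w$. Hence $U$ has an odd number of corners at $w$ if and only if $w\in C$. The region changes at the faces of $U$ therefore turn $D$ into $D_C$.
\end{proof}

\subsection{The difference of two knots}

Let $S$ be any surface and $\kappa\in H_1(S)$. The rule
\[
(x,\beta)(x',\beta')=(x+x',\ \beta+\beta'+x\cdot x')
\]
makes $H_1(S)\times\Z_2$ an abelian group in which every element has order at most two. Let $G(S,\kappa)$ be its quotient by the subgroup generated by $(\kappa,0)$.

For an embedding $e\colon S\times[0,1]\to S^3$ put
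\[
\theta_e(y,z)=\lk\bigl(e(y\times 0),e(z\times 1)\bigr)\bmod 2,\qquad r_e(x)=\theta_e(x,x+\kappa).
\]
Since $\theta_e(y,z)+\theta_e(z,y)=y\cdot z$, we have
\begin{equation}\label{eq:quadratic}
r_e(x+y)=r_e(x)+r_e(y)+x\cdot y,\qquad r_e(\kappa)=0.
\end{equation}
Thus $(x,\beta)\mapsto r_e(x)+\beta$ is a homomorphism $G(S,\kappa)\to\Z_2$.

\begin{lemma}\label{lem:separate}
These homomorphisms separate the elements of $G(S,\kappa)$.
\end{lemma}

\begin{proof}
It suffices to show that $r_e(x)$ depends on $e$ whenever $x\notin\{0,\kappa\}$. If $\partial S\neq\emptyset$, glue a connected planar surface to all the boundary components. This gives a closed surface into whose homology $H_1(S)$ injects. So we may assume that $S$ is closed.

Choose a simple closed curve $c$ with $c\cdot\kappa=0$ and $c\cdot x=1$. Choose $e$ so that $e(S\times0)$ bounds a handlebody, disjoint from $e(S\times 1)$, in which $e(c\times 0)$ bounds a disc. Then $\theta_e(c,z)=0$ for all $z$, so $r_e(c)=0$. Let $e'$ be the composition of $e$ with the Dehn twist along $c$. The twist fixes $\kappa$ and sends $x$ to $x+c$. Hence $r_{e'}(x)=r_e(x+c)=r_e(x)+1$.
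\end{proof}

\begin{definition}
Let $K,K'$ be homotopic knots in $S$ of homology class $\kappa$. Take a homotopy with crossing changes at $v_1,\dots,v_m$. The \emph{difference} of the knots is
\[
\delta(K,K')=\prod_{i=1}^m\bigl(x_{v_i},\ell(v_i)\bigr)\in G(S,\kappa),
\]
where each factor is computed in the diagram in which the change is made.
\end{definition}

\begin{proposition}\label{prop:difference}
The difference does not depend on the homotopy. It is the only element $(x,\beta)$ of $G(S,\kappa)$ such that
\begin{equation}\label{eq:arf}
\Arf(eK')+\Arf(eK)=r_e(x)+\beta\quad\text{for all embeddings }e.
\end{equation}
It is natural under embeddings of surfaces, and
\[
\delta(K,K')\,\delta(K',K'')=\delta(K,K''),\qquad\delta(K,K\#3_1)=(0,1).
\]
For a given $K$ every element of $G(S,\kappa)$ is of the form $\delta(K,K')$.
\end{proposition}

\begin{proof}
For disjoint closed curves $A,B$ in $S\times[0,1]$, the number $\lk(eA,eB)$ is congruent to $\theta_e([A],[B])$ plus the number of crossings where $A$ is over $B$. Indeed, this holds when $A$ lies below $B$, and both sides change by $1$ under a crossing change between $A$ and $B$. By Theorem~\ref{thm:kauffman}, a crossing change at $v$ therefore alters $\Arf(eK)$ by $r_e(x_v)+\ell(v)$. This gives~\eqref{eq:arf}, and Lemma~\ref{lem:separate} gives uniqueness and independence of the homotopy.

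Naturality and the product formula follow from the definition, and the value for the trefoil follows from~\eqref{eq:arf}. To realize $(x,\beta)$, push a finger along a loop of class $x$ and back across the knot next to the base of the finger. This creates a crossing of type $x$ or $x+\kappa$. Switch it, and tie a local trefoil if necessary.
\end{proof}

\subsection{Classification in a closed surface}

\begin{theorem}\label{thm:surface}
Let $K,K'$ be homotopic knots of homology class $\kappa$ in a closed surface $F$ of genus $g$. The following conditions are equivalent:
\begin{enumerate}
\item $K$ and $K'$ are pass equivalent in $F$;
\item $\Arf(eK)=\Arf(eK')$ for every embedding $e\colon F\times[0,1]\to S^3$;
\item $\delta(K,K')=(0,0)$;
\item $J_y(K)\equiv J_y(K')\pmod 4$ for all $y$ with $y\cdot\kappa=0$, and $\Arf(eK)=\Arf(eK')$ for one embedding $e$.
\end{enumerate}
The homotopy class of $K$ contains $2^{2g+1}$ pass classes if $\kappa=0$, and $2^{2g}$ otherwise.
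\end{theorem}

\begin{proof}
Condition 1 implies 2 by Theorem~\ref{thm:kauffman}, and 2 is equivalent to 3 by Proposition~\ref{prop:difference}. Let $\delta(K,K')=(x,\beta)$. Then $J_y(K')-J_y(K)\equiv2(y\cdot x)\pmod 4$, so the first half of 4 means that $x\in\{0,\kappa\}$. In that case the second half means that $\beta=0$. Thus 3 is equivalent to 4.Assume 3. Each crossing change in a homotopy from $K$ to $K'$ is a finger move along an arc with ends on the knot. Pull these arcs back to $K$, make them disjoint, and contract them to short vertical segments. We get a diagram $D$ of $K$ and a set $C$ of crossings such that $D_C$ presents $K'$. By 3, $\sum_{v\in C}x_v\in\{0,\kappa\}$. By Proposition~\ref{prop:region} and~\eqref{eq:approx}, $K'$ is pass equivalent to $K$ or to $K\#3_1$. In the second case $\delta(K,K')$ would be the nontrivial element $(0,1)$. So 1 holds.

The number of pass classes is the order of $G(F,\kappa)$.
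\end{proof}

\section{Charged knots}\label{sect:charged}

Suppose that a knot $K$ in $F$ can be homotoped off a simple closed curve $c$. If $J_c(K)\equiv 2\pmod 4$, then no knot pass equivalent to $K$ in $F$ is disjoint from $c$. To cut along $c$ nevertheless, we perform the homotopy and keep a record of the crossing changes made.

\subsection{Equivalence of charged knots}

\begin{definition}\label{def:charged}
A \emph{charged knot} in a surface $S$ is a triple $(K,\omega,\alpha)$, where $K$ is a knot in $S$, $\omega\in H^1(S)$ and $\alpha\in\Z_2$. We write $(K,\omega,\alpha)\sim(K',\omega',\alpha')$ if $K$ and $K'$ are homotopic and, for some $x\in H_1(S)$,
\[
\omega'=\omega+x^*,\qquad \delta(K,K')=\bigl(x,\ \omega(x)+\alpha+\alpha'\bigr).
\]
A boundary component $c$ is \emph{charged} if $\omega(c)=1$.
\end{definition}

The relation $\sim$ is reflexive, and it is symmetric because $x\cdot x=0$. It is transitive because
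\[
\bigl(x,\ \omega(x)+\alpha+\alpha'\bigr)\bigl(y,\ \omega(y)+x\cdot y+\alpha'+\alpha''\bigr)=\bigl(x+y,\ \omega(x+y)+\alpha+\alpha''\bigr).
\]
Equivalent charged knots have the same charged boundary components. If $K_v$ is the result of switching the crossing $v$, then
\begin{align}
(K,\omega,\alpha)&\sim\bigl(K_v,\ \omega+x_v^*,\ \alpha+\ell(v)+\omega(x_v)\bigr),\label{eq:rule1}\\
(K,\omega,\alpha)&\sim\bigl(K,\ \omega+\kappa^*,\ \alpha+\omega(\kappa)\bigr),\label{eq:rule2}\\
(K\#3_1,\omega,\alpha)&\sim(K,\omega,\alpha+1).\label{eq:rule3}
\end{align}

\begin{lemma}\label{lem:charged}
1. For each knot $K'$ homotopic to $K$, the class of $(K,\omega,\alpha)$ contains a triple $(K',\omega',\alpha')$. It is unique up to the rule~\eqref{eq:rule2}.

2. Let $S\subset\tilde S$ and $(K,\omega,\alpha)\sim(K',\omega',\alpha')$ in $S$. For each extension $\tilde\omega$ of $\omega$ to $\tilde S$ there is an extension $\tilde\omega'$ of $\omega'$ such that $(K,\tilde\omega,\alpha)\sim(K',\tilde\omega',\alpha')$.

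3. Let $S\subset\tilde S$, and let $K,K'$ be knots in $S$ which are homotopic in $S$. If $(K,\tilde\omega,\alpha)\sim(K',\tilde\omega',\alpha')$ in $\tilde S$, then the restrictions to $S$ are equivalent.
\end{lemma}

\begin{proof}
1. For existence, follow a homotopy using~\eqref{eq:rule1}. For uniqueness, note that the only representatives of the trivial element $\delta(K',K')$ are $(0,0)$ and $(\kappa,0)$.

2. Use the image in $H_1(\tilde S)$ of the class $x$ from Definition~\ref{def:charged}.

3. Let $\tilde x\in H_1(\tilde S)$ give the equivalence. By naturality of $\delta$, one of the representatives $(x,\beta)$ of the difference computed in $S$ maps to the pair $(\tilde x,\tilde\omega(\tilde x)+\alpha+\alpha')$. Then $x$ gives the equivalence in $S$.
\end{proof}

\subsection{Stable classes}

\begin{definition}
\emph{Stable equivalence} of charged knots is generated by $\sim$, by homeomorphisms of surfaces, and by replacing $(K,\omega,\alpha)$ in $S$ with $(K,\omega|_T,\alpha)$ in a subsurface $T$ which contains the diagram of $K$.
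\end{definition}

\begin{proposition}\label{prop:stable}
The map $K\mapsto(K,0,0)$ induces a bijection between pass classes of virtual knots and stable classes of charged knots.
\end{proposition}

\begin{proof}
A pass move has trivial difference, and a stabilization does not affect a neighbourhood of the diagram. So the map is well defined. We construct its inverse.

Step 1. Let the surface $F$ be closed. Then $\omega=x^*$ for a unique $x$. Choose a knot $K_1$ with $\delta(K,K_1)=(x,\alpha)$. As $\omega(x)=0$, we have $(K,\omega,\alpha)\sim(K_1,0,0)$. If $(K_1,0,0)\sim(K_2,0,0)$, then the class $x$ in Definition~\ref{def:charged} vanishes, and $K_1,K_2$ are pass equivalent by Theorem~\ref{thm:surface}. Hence the pass class of the virtual knot $K_1$ depends only on the class of $(K,\omega,\alpha)$ under $\sim$. In the next two steps $K$ and $\alpha$ are fixed, and we denote this pass class by $\langle F,\omega\rangle$.

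Step 2. Let $c\subset F$ be a nonseparating simple closed curve, disjoint from the diagram, with $\omega(c)=0$. Let $F^\circ$ be $F$ cut along $c$, and let $F'$ be $F^\circ$ with two discs attached. The class $\omega|_{F^\circ}$ has a unique extension $\omega'$ to $F'$. We claim that $\langle F,\omega\rangle=\langle F',\omega'\rangle$.

Since $x\cdot c=0$, the class $x$ comes from some $x^\circ\in H_1(F^\circ)$. Choose a knot $K_1$ in $F^\circ$ with $\delta(K,K_1)=(x^\circ,\alpha)$. The class dual to $x^\circ$ in $F'$ agrees with $\omega$ on $F^\circ$, so it is $\omega'$. Thus the same diagram $K_1$ serves in Step 1 for both $F$ and $F'$.

Step 3. Let $(K,\omega,\alpha)$ be a charged knot in a surface $S$ with nonempty boundary. Choose a closed surface $F=S\cup P$, with $P$ possibly disconnected, and an extension $\tilde\omega$ of $\omega$. An extension exists when $P$ is connected and planar, since $H_1(S)\to H_1(F)$ is then injective. We claim that $\langle F,\tilde\omega\rangle$ does not depend on these choices.

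By Step 2 we may add handles to make $P$ connected. If $P$ has positive genus, it contains a punctured torus. The class $\tilde\omega$ vanishes on one of the three nonzero homology classes of this torus, and Step 2 lowers the genus of $P$. So we may assume that $P$ is connected and planar. Then $F$ is unique up to a homeomorphism fixing $S$.

Two extensions of $\omega$ to this surface differ by a sum of classes $c^*$, where the curves $c$ are components of $\partial S$ pushed into $P$. So it suffices to compare $\tilde\omega$ with $\tilde\omega+c^*$. If $c$ separates $F$, then $c^*=0$. If $c$ is nonseparating and $\tilde\omega(c)=0$, then Step 2 turns both classes into the same class on $F'$. If $\tilde\omega(c)=1$, then the Dehn twist along $c$ fixes $K$ and takes $\tilde\omega$ to $\tilde\omega+c^*$. The claim is proved.

Step 4. We have assigned a pass class to each charged knot. It is invariant under $\sim$ by Step 1 and Lemma~\ref{lem:charged}(2). It is invariant under restriction to a subsurface, because the same closed surface can be used for both charged knots. By Step 1, the resulting map is inverse to $K\mapsto(K,0,0)$.
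\end{proof}

\section{Pass classes of virtual knots}\label{sect:virtual}

\subsection{Supports}

For a surface $S$ of genus $g$ with $b$ boundary components put $\cx(S)=3g+b$. A subsurface $T\subset S$ is \emph{incompressible} if $\pi_1(T)\to\pi_1(S)$ is injective. Suppose that $S$ is not a sphere and $T$ is incompressible. Cutting along the curves of $\partial T$ one at a time, we see that $\cx(T)\le\cx(S)$, with equality only if $T$ is $S$ without a collar of the boundary.

\begin{definition}
A free homotopy class $\gamma$ of oriented loops \emph{fills} $S$ if no incompressible subsurface $T$ with $\cx(T)<\cx(S)$ contains a representative of $\gamma$. For $S\ne S^2$, a \emph{support} of $\gamma$ is an incompressible subsurface $T$ together with a class $\gamma_T$ in $T$ which maps to $\gamma$ and fills $T$. In the sphere, the support is the sphere itself.
\end{definition}

The next lemma is standard.

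\begin{lemma}\label{lem:support}
A support exists, and any two supports are related by an isotopy of $S$. If $S\ne S^2$ and $S'\subset S$ is incompressible, then a support of a class in $S'$ is a support of its image in $S$.
\end{lemma}

\begin{proof}
Existence follows by minimizing $\cx(T)$, and the last statement holds by definition. If $\gamma$ is trivial and $S\neq S^2$, every support is a disc. If $\gamma$ is a nontrivial power of a simple curve, every support is an annulus about that curve. Uniqueness is clear in both cases.

Otherwise give $S$ a hyperbolic metric with geodesic boundary. The interior of a support $T$ is isotopic to a region bounded by geodesics. This region contains the geodesic of $\gamma$, which represents $\gamma_T$. Let $T_0$ be a regular neighbourhood of the geodesic with all complementary discs added. It is an incompressible subsurface of the region. Since $\gamma_T$ fills $T$, the surface $T$ is isotopic to $T_0$.
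\end{proof}

Let $X$ be a class of charged knots in $S$ under $\sim$, and let $\gamma$ be the homotopy class of its knots. We consider such classes up to homeomorphism, and define two operations on them.

\begin{itemize}
\item \emph{Passing to the support.} By Lemma~\ref{lem:charged}(1), $X$ has a representative whose knot lies in a support $T$, in the class $\gamma_T$. Restrict it to $T$. The result $\supp X$ does not depend on the representative by Lemma~\ref{lem:charged}(3). It does not depend on $T$ by Lemma~\ref{lem:support}, because isotopies of $S$ preserve $X$.
\item \emph{Capping.} Attach a disc to an uncharged boundary component and extend $\omega$. This is well defined by Lemma~\ref{lem:charged}(2).
\end{itemize}

\begin{definition}
The class $X$ is \emph{reduced} if $\gamma$ fills $S$ and all boundary components of $S$ are charged.
\end{definition}

Capping lowers $\cx(S)$, and so does passing to the support when $\gamma$ does not fill $S$. Hence these operations bring any class to a reduced one.

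\begin{definition}
A \emph{core} of a virtual knot is a reduced class obtained in this way from $(K,0,0)$, where $K$ is any representative of the virtual knot in a closed surface.
\end{definition}

\begin{remark}
For $y\cdot\kappa=0$, the residue $J_y(K)+2\omega(y)\bmod4$ is invariant under $\sim$. So, at the first step of the reduction, a boundary curve $c$ of the support is charged exactly when $J_c(K)\equiv2\pmod4$. After capping, the curve may cease to fill the surface, so several steps can be needed.
\end{remark}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
The core of a virtual knot is unique up to homeomorphism. Two virtual knots are pass equivalent if and only if their cores are homeomorphic. Every reduced class of charged knots is the core of some virtual knot.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:stable}, we have to show that each stable class contains exactly one reduced class, up to homeomorphism. Call $Y$ a \emph{descendant} of $X$ if it is obtained from $X$ by a possibly empty sequence of the two operations.

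Step 1. Let $X$ be represented by a charged knot in $S$, and let $Y$ be the class of its restriction to a subsurface $T$ containing the diagram. We claim that $X$ and $Y$ have a common descendant.

We may assume that $T$ lies in the interior of $S$. Let $T'$ be the union of $T$ and those complementary regions which are discs. The class $\omega$ vanishes on the boundaries of these discs. So the restriction $Y'$ to $T'$ is obtained from $Y$ by cappings. If a curve of $\partial T'$ is null-homotopic in $S$, it bounds a disc containing $T'$, and then $T'$ is this disc. Thus $T'$ is incompressible in all cases. If $S$ is a sphere then $T'=S$ and $Y'=X$. Otherwise $\supp Y'=\supp X$ by Lemma~\ref{lem:support}.

Step 2. Any two classes obtained from $X$ by one operation have a common descendant. Indeed, passing to the support has a unique result, and two cappings commute. Finally, if $X'$ is obtained from $X$ by a capping, then $\supp X$ is a restriction of a representative of $X'$ to a subsurface, and Step 1 applies.

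Step 3. By Step 2 and induction on $\cx(S)$, each class has a unique reduced descendant. By Step 1, this descendant does not change under restriction to a subsurface. So it is an invariant of stable equivalence. It belongs to the stable class, and a reduced class is its own reduced descendant.
\end{proof}

The classification can be written out as follows.

\begin{corollary}\label{cor:count}
Let $\gamma$ fill a surface $S$ of genus $g$ with $b$ boundary components. If $b$ is odd, no core lies over $(S,\gamma)$. If $b$ is even, fix a knot $K_0$ in the class $\gamma$, and let $\mathcal P$ be the set of triples $(K_0,\omega,\alpha)$ with $\omega=1$ on each boundary component, modulo the rule~\eqref{eq:rule2}. Then
\[
|\mathcal P|=\begin{cases}2^{2g+1}&\text{if $\kappa$ is a sum of an even number of boundary classes,}\\ 2^{2g}&\text{otherwise.}\end{cases}
\]
The pass classes of virtual knots whose cores lie over $(S,\gamma)$ correspond bijectively to the orbits in $\mathcal P$ of the homeomorphisms of $S$ preserving $\gamma$.
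\end{corollary}

\begin{proof}
By Lemma~\ref{lem:charged}(1), $\mathcal P$ is the set of reduced classes over $(S,\gamma)$. The only relation between the boundary classes is that their sum vanishes. So there are no admissible $\omega$ for odd $b$, and $2^{2g}$ of them for even $b$. The involution~\eqref{eq:rule2} fixes a triple exactly when $\kappa^*=0$ and $\omega(\kappa)=0$. The first condition says that $\kappa$ is a sum, possibly empty, of boundary classes. The second says that their number is even.
\end{proof}

\subsection{Examples and consequences}

\begin{example}
The core of a classical knot $K$ lies in the sphere. It is the class of $(U,0,\Arf K)$, where $U$ is the unknot. Thus the trefoil and the unknot remain inequivalent as virtual knots. A null-homotopic knot in any closed surface also has its core in the sphere. As a virtual knot it is therefore pass equivalent to exactly one of these two.
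\end{example}

\begin{example}\label{exa:annulus}
Let $S$ be the annulus, and let $\gamma$ wind $k\ge1$ times around it. By Corollary~\ref{cor:count}, the set $\mathcal P$ has one element for odd $k$ and two for even $k$. A homeomorphism preserving $\gamma$ is isotopic to the identity. So each odd $k$ gives one pass class, and each even $k$ gives two. The corresponding virtual knots are homotopic to knots with diagrams in an annulus, hence have trivial flat type. Thus the trivial flat knot underlies infinitely many pass classes.

The virtual trefoil has a diagram with two crossings in the torus, and $J_\kappa=\pm2$. After one crossing change it becomes an essential simple closed curve of class $\kappa$. Its core is therefore the class with $k=1$.
\end{example}

By~\eqref{eq:rule3}, tying a local trefoil adds $1$ to the bit $\alpha$ of the core. For $k=1$ in Example~\ref{exa:annulus} this has no effect, which gives the following.

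\begin{corollary}
The virtual trefoil $V$ is pass equivalent to $V\#3_1$. Consequently, there is no pass invariant $A$ of virtual knots such that $A(K\#3_1)\ne A(K)$ for all $K$.
\end{corollary}

Call a pass move \emph{unoriented} if the directions of its four strands are arbitrary. This includes the $\#$-move, which unknots every classical knot~\cite{Murakami}.

\begin{corollary}
Two virtual knots are connected by unoriented pass moves if and only if their cores are homeomorphic up to a change of the bit $\alpha$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:local}, an unoriented pass move is a composition of pass moves and changes of local knots. Conversely, local knots can be removed by $\#$-moves. Now apply~\eqref{eq:rule3} and Theorem~\ref{thm:main}.
\end{proof}

For the last corollary we use a theorem of J.~Hass and P.~Scott and of J.~Paterson.

\begin{theorem}[\cite{HS,Paterson}]\label{thm:curves}
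Let two homotopic closed curves in general position on a closed oriented surface have at most $n$ double points each. Then they are connected by isotopies and flat Reidemeister moves through curves with at most $n$ double points.
\end{theorem}

The same holds in a surface $S$ with boundary. Embed $S$ incompressibly in a closed hyperbolic surface, and lift the homotopy to the covering associated with $\pi_1(S)$. This creates no double points. For an essential curve the lifted homotopy ends at the required curve, since the centralizer of the curve lies in $\pi_1(S)$. For null-homotopic curves, join each of them in this way to a small circle.

\begin{corollary}
There is an algorithm which decides whether two virtual knot diagrams are pass equivalent.
\end{corollary}

\begin{proof}
Suppose that both diagrams have at most $n$ crossings. We form a finite graph. Its vertices are the triples $(D,\omega,\alpha)$, taken up to homeomorphism, where $D$ is a diagram with at most $n$ crossings and the surface is the regular neighbourhood of $D$. Its edges are given by the rules~\eqref{eq:rule1} and~\eqref{eq:rule2}, and by the following operation. Take an uncharged boundary component which is the monogon, bigon or triangle of a decreasing first, a decreasing second, or a third Reidemeister move. Cap it, make the move, and restrict to the neighbourhood of the new diagram. This graph is computable, and adjacent vertices are stably equivalent.

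A charged knot with at most $n$ crossings in any surface $S$ restricts to a vertex. By Theorem~\ref{thm:curves} and Lemma~\ref{lem:charged}(1), two such charged knots which are related by $\sim$ restrict to the same component of the graph: each flat move can be performed after suitable crossing changes, and the results agree at the end up to~\eqref{eq:rule2}.

Capping does not change the restriction. Passing to the support $T$ does not change the component either, because lifting the curve to the covering associated with $\pi_1(T)$ gives a representative in $T$ with at most $n$ crossings. Hence the component of a vertex is determined by its reduced descendant. By Theorem~\ref{thm:main} and Proposition~\ref{prop:stable}, the diagrams $D,D'$ are pass equivalent if and only if $(D,0,0)$ and $(D',0,0)$ lie in one component.
\end{proof}

\end{document}
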